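\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An elementary proof of zero-measure Cantor spectrum\\ for tridiagonal Fibonacci Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yessen proved that a Jacobi operator whose coefficients follow the Fibonacci substitution has purely singular continuous spectrum, supported on a Cantor set of Lebesgue measure zero. We give a short proof, valid for all nontrivial parameters and all elements of the hull, that uses no Kotani theory, no ergodic theory and no hyperbolic dynamics. The Fricke--Vogt invariant factors in terms of the Floquet multipliers of the periodic approximants, and Green's formula then forces it to vanish almost everywhere on the spectrum. But the invariant is a nonzero polynomial.

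\vspace{2mm}
Mathematics Subject Classification: 47B36, 82B44.

\vspace{2mm}
Keywords: Jacobi operators, Fibonacci substitution, trace map, Floquet multipliers, Cantor spectrum.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The diagonal Fibonacci operator and its trace map go back to \cite{KKT,Ostlund}. S\"ut\H{o} identified its spectrum with the set of energies at which the traces stay bounded \cite{Suto87}, and later showed that this set has measure zero \cite{Suto89}. Damanik and Lenz excluded eigenvalues throughout the hull \cite{DL}. These results were carried over to the off-diagonal operator by Damanik and Gorodetski \cite{DG}, and to the general tridiagonal operator by Yessen \cite[Theorem 2.1]{Yessen}. We reprove this last theorem. The further results of \cite{Yessen}, on fractal dimensions, are not treated here.

The deep part of the theorem is that the measure is zero. The usual proof has two stages. One first shows that the Lyapunov exponent vanishes on the spectrum, either from trace bounds \cite{Suto89,IT,DG,Yessen} or from uniformity of the transfer matrix cocycle \cite{Lenz,BP,GLNS}. One then invokes Kotani theory \cite{Kotani}, with Remling's theorem \cite{Remling} in the Jacobi case, to see that the exponent vanishes only on a null set. Alternatively, one can bound the dimension of the spectrum by means of the hyperbolicity of the trace map \cite{Casdagli,Cantat,Yessen}. Every proof known to us that covers all parameters rests on one of these two theories.

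We use neither. Write the $k$th trace as $\lambda_k+\lambda_k^{-1}$ with $\abs{\lambda_k}\geq1$. For the free operator, $\lambda_{k+1}=\lambda_k\lambda_{k-1}$. In general, the failure of this relation is measured by a function $d_k$ that is a factor of the Fricke--Vogt invariant. The functions $d_k$ are holomorphic and uniformly bounded in an upper half-disc, and tend to zero there, so $d_k^2\to0$ weakly on its diameter. On the spectrum they are asymptotically real, and so they tend to zero in $L^2$. Hence the invariant vanishes almost everywhere on the spectrum. Its dependence on the energy, which is the main obstacle for the dynamical approach in \cite{Yessen}, causes no trouble.

This argument occupies Section \ref{sec:ii} and is, as far as we know, new. It has two precedents outside the question of Lebesgue measure. Zagier used approximate additivity of $\log\lambda$ on Markoff triples to count Markoff numbers \cite{Zagier}, and Cantat showed that the trace map is conjugate near infinity to a monomial map \cite{Cantat}. Section \ref{sec:i} consists of known arguments from \cite{Gordon,Suto87,DL,DG}, arranged so that minimality of the hull is not needed. Apart from basic analysis and operator theory, the only result we quote is Floquet's description \eqref{eq:floquet} of a periodic spectrum.

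\section{The model and main result}

\subsection{The model}

Let $S$ be the substitution $a\mapsto ab$, $b\mapsto a$, and put $s_k=S^k(b)$. Then
\[
s_0=b,\qquad s_1=a,\qquad s_{k+1}=s_ks_{k-1}\quad(k\geq1),
\]
and the length of $s_k$ is the Fibonacci number $F_k$. The words $s_1,s_2,\dots$ are prefixes of one infinite word $u$, and $S(u)=u$. The \textit{hull} $\Omega$ consists of those $\omega\in\set{a,b}^\Z$ all of whose finite subwords occur in $u$. In particular it contains every limit of left shifts of $u$, which is how the hull is presented in \cite{Yessen}.

Given $p:\set{a,b}\to\R\setminus\set{0}$ and $q:\set{a,b}\to\R$, each sequence $\omega$ determines a bounded self-adjoint operator on $\ell^2(\Z)$:
\[
(H_\omega\phi)_n=p(\omega_n)\phi_{n-1}+p(\omega_{n+1})\phi_{n+1}+q(\omega_n)\phi_n.
\]
After an affine change of the energy, $p(a)=1$ and $q(a)=0$. The remaining parameters are $\mf{p}=p(b)\neq0$ and $\mf{q}=q(b)$.

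\subsection{Main result}

\begin{thm}[{\cite[Theorem 2.1]{Yessen}}]\label{thm:main}
The following statements hold.
\begin{enumerate}[i.]
\item There is a set $\Sigma=\Sigma_{(\mf{p},\mf{q})}\subset\R$ with $\sigma(H_\omega)=\Sigma$ for all $\omega\in\Omega$. None of these operators has an eigenvalue.
\item If $(\abs{\mf{p}},\mf{q})\neq(1,0)$, then $\Sigma$ has Lebesgue measure zero.
\item If $(\abs{\mf{p}},\mf{q})\neq(1,0)$, then $\Sigma$ is a Cantor set, and $H_\omega$ has purely singular continuous spectrum for every $\omega\in\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{Yessen} excludes only $(\mf{p},\mf{q})=(1,0)$. The point $(-1,0)$ must be excluded too: there a diagonal unitary with entries $\pm1$ conjugates $H_\omega$ to the free operator, so that $\Sigma=[-2,2]$.
\end{rem}

\section{Proof of the main result}

For $z\in\CC$, a letter $c$ and a word $w=w_1\cdots w_n$, define the unimodular matrices
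\[
T_c=\frac{1}{p(c)}\begin{pmatrix}z-q(c)&-p(c)^2\\1&0\end{pmatrix},
\qquad T_w=T_{w_n}\cdots T_{w_1}.
\]
With $\Phi_n=(p(\omega_{n+1})\phi_{n+1},\,\phi_n)^{\mathrm T}$, the equation $(H_\omega\phi)_n=z\phi_n$ reads $\Phi_n=T_{\omega_n}\Phi_{n-1}$. The traces $t_k(z)=\Tr T_{s_k}$ are real polynomials, beginning with\footnote{The initial conditions in \cite{Yessen} are written for half-traces, and differ from ours by signs and the substitution $z\mapsto\mf{q}-z$.}
\[
t_0=\frac{z-\mf{q}}{\mf{p}},\qquad t_1=z,\qquad t_2=\frac{z(z-\mf{q})-\mf{p}^2-1}{\mf{p}}.
\]
Since $T_{s_{k+1}}=T_{s_{k-1}}T_{s_k}$, the identity $\Tr XY+\Tr XY^{-1}=\Tr X\Tr Y$ for unimodular matrices gives the trace map
\begin{equation}\label{eq:rec}
t_{k+1}=t_kt_{k-1}-t_{k-2}\qquad(k\geq2).
\end{equation}
Thus $x^2-t_kt_{k-1}x$ takes the same value at $x=t_{k+1}$ and at $x=t_{k-2}$, and the \textit{Fricke--Vogt invariant}
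\begin{equation}\label{eq:inv}
J(z)=t_{k+1}^2+t_k^2+t_{k-1}^2-t_{k+1}t_kt_{k-1}-4
\end{equation}
does not depend on $k\geq1$. Taking $k=1$, we find
\begin{equation}\label{eq:J0}
J(0)=(\mf{q}/\mf{p})^2+(\mf{p}-1/\mf{p})^2.
\end{equation}

Let $\widetilde H^k$ be the operator given by the periodic sequence $\cdots s_ks_ks_k\cdots$, with any choice of origin. Floquet theory \cite[Chapter 7]{Teschl} says that
\begin{equation}\label{eq:floquet}
\set{z\in\CC: t_k(z)\in[-2,2]}=\sigma(\widetilde H^k)\subset\R.
\end{equation}

All that we need about the dynamics of \eqref{eq:rec} is the following form of S\"ut\H{o}'s escape criterion \cite{Suto87}.

\begin{lem}\label{lem:escape}
Let $R>0$ and $D=\set{z\in\CC:\abs{z}<R}$. There are a constant $K$ and a function $N:D\to\set{4,5,\dots}\cup\set{\infty}$ such that, for $z\in D$,
\begin{enumerate}[(a)]
\item if $k\leq N(z)$, then $\abs{t_k(z)}\leq K$;
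\item if $k\geq N(z)$, then $\abs{t_k(z)}>4$ and $\abs{t_{k+1}(z)}\geq3\max\set{\abs{t_k(z)},\abs{t_{k-1}(z)}}$;
\item $N\leq N(z)$ in a neighborhood of $z$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Let $C\geq4$ bound $\abs{t_0},\abs{t_1},\abs{t_2}$ on $D$. Let $N=N(z)$ be the least index for which both $\abs{t_{N-1}}$ and $\abs{t_N}$ exceed $C$, with $N=\infty$ if there is none. Then $N\geq4$, and (c) holds by continuity.

If $k\leq N-2$ and $\abs{t_k}>C$, then $\abs{t_{k\pm1}}\leq C$, so \eqref{eq:inv} gives
\[
\abs{t_k}^2\leq C^2\abs{t_k}+2C^2+4+\sup\nolimits_D\abs{J}.
\]
This bounds $t_k$ for $k\leq N-2$, uniformly in $k$ and $z$. If $N$ is finite, two steps of \eqref{eq:rec} then bound $t_{N-1}$ and $t_N$. This proves (a).

Suppose that $\abs{t_k},\abs{t_{k-1}}>4$ and $\abs{t_{k-2}}\leq\abs{t_k}$, as is the case for $k=N$ by minimality. Then
\[
\abs{t_{k+1}}\geq\abs{t_k}(\abs{t_{k-1}}-1)\geq\tfrac34\abs{t_k}\abs{t_{k-1}}\geq3\max\set{\abs{t_k},\abs{t_{k-1}}}.
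\]
So the supposition holds for $k+1$ as well, and (b) follows by induction.
\end{proof}

Put
\[
B=\set{z\in\CC:\sup\nolimits_k\abs{t_k(z)}<\infty}.
\]
By the lemma, $B\cap D=\set{N=\infty}$, and $\abs{t_k(z)}\to\infty$ for every $z\notin B$.

\subsection{Proof of i}\label{sec:i}

Fix $\omega\in\Omega$. We show that $\sigma(H_\omega)=B$. The combinatorial input is due to Damanik and Lenz \cite{DL}; here is a short proof.

\begin{lem}\label{lem:squares}
For infinitely many $j$, the word $\omega_1\omega_2\cdots$ begins with $ww$, where $w$ is a cyclic permutation of $s_j$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:squares}]
Let $k\geq2$. The word $\omega_1\cdots\omega_{2F_{k+4}}$ occurs in $u$, starting at some position $m$. For each $l$, the word $u=S^l(u)$ is divided into the blocks $S^l(u_i)$. Since $S^{k+1}(b)=S^k(a)$, we can choose $l\in\set{k,k+1}$ so that position $m$ lies in a block $S^l(u_i)$ with $u_i=a$. This block is $A=s_{l+1}$.

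Being a concatenation of the words $aba$ and $ab$, the word $u=S^2(u)$ contains neither $bb$ nor $aaa$. Hence $u_iu_{i+1}\cdots$ begins with $aa$, $abab$ or $abaaba$, that is, with $s_rs_r$ for some $r\in\set{1,2,3}$. Next comes $a$ or $ba$. Both $S^l(a)$ and $S^l(ba)=s_ls_{l+1}$ begin with $s_ls_{l-1}=A$. So from our block onward $u$ begins with $s_js_jA$, where $j=l+r\in[k+1,k+4]$.

This word is a prefix of $s_js_js_j$, and position $m$ is among its first $F_{l+1}$ letters. It therefore contains the $2F_j$ letters starting at $m$, and they form the square of a cyclic permutation of $s_j$.
\end{proof}

Gordon's two-block argument \cite{Gordon,Suto87} now shows that, for $z\in B$ and $\phi\in\ell^2(\Z)$,
\begin{equation}\label{eq:gordon}
(H_\omega\phi)_n=z\phi_n\ \text{ for all }n\geq1\quad\Longrightarrow\quad\phi_0=\phi_1=0.
\end{equation}
Indeed, for $j$ and $w$ as in Lemma \ref{lem:squares} we have $\Tr T_w=t_j$, so the Cayley--Hamilton theorem gives $\Phi_0=t_j\Phi_{F_j}-\Phi_{2F_j}$. The right side tends to zero as $j\to\infty$. In particular, no $z\in B$ is an eigenvalue.

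Suppose that $z\in B$ and that $G=(H_\omega-z)^{-1}$ exists. Applying \eqref{eq:gordon} to $G\delta_0$ and $G\delta_{-1}$ gives $G_{0,0}=G_{1,0}=G_{0,-1}=0$. The matrix of $G$ is symmetric, so $G\delta_0$ vanishes at $-1$, $0$ and $1$. This contradicts $((H_\omega-z)G\delta_0)_0=1$. Hence $B\subset\sigma(H_\omega)$.

Conversely, let $E\in\R\setminus B$. By Lemma \ref{lem:escape}(b),(c), there is $\epsilon>0$ such that $\abs{t_k}>4$ on $(E-\epsilon,E+\epsilon)$ for all large $k$. By \eqref{eq:floquet}, for these $k$,
\[
\Vert(\widetilde H^k-E)\phi\Vert\geq\epsilon\norm{\phi}\qquad(\phi\in\ell^2(\Z)).
\]
Each finite subword of $\omega$ occurs in $s_k$ for all large $k$, so the origins can be chosen to make $\widetilde H^k\to H_\omega$ strongly. The inequality passes to the self-adjoint operator $H_\omega$, and $E\notin\sigma(H_\omega)$. This proves \textit{i}, with $\Sigma=B$.

\subsection{Proof of ii}\label{sec:ii}

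Choose $R$ with $\Sigma\subset(-R,R)$, and take $D,K,N$ from Lemma \ref{lem:escape}. Put
\[
U=D\cap\set{\im z>0},\qquad U'=U\cup(-R,R).
\]
Since $B=\Sigma\subset\R$, we have $N=\infty$ on $\Sigma$, while $N<\infty$ and $\abs{t_k}\to\infty$ at each point of $U$. All integrals over $\Sigma$ are taken with respect to Lebesgue measure. We pass from $U$ to $\Sigma$ by means of a standard fact.

\begin{lem}\label{lem:weak}
Let the functions $h_k$ be continuous and uniformly bounded on $U'$, and harmonic in $U$. If $h_k\to0$ pointwise in $U$, then $\int_\Sigma h_k\to0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
For $f\in C_c^\infty(-R,R)$, set $\psi(x,y)=yf(x)\chi(y)$, where the smooth cutoff $\chi$ equals $1$ near $0$ and is so narrow that $\psi$ has compact support in $D$. On the real axis $\psi=0$ and $\partial_y\psi=f$. Green's formula, applied to $h_k(\cdot+i\epsilon)$ with $\epsilon\downarrow0$, gives
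\[
\int_{-R}^Rh_kf\,dx=-\iint_Uh_k\,\Delta\psi\,dx\,dy.
\]
The right side tends to zero by dominated convergence. As the $h_k$ are uniformly bounded, it remains only to approximate the indicator of $\Sigma$ in $L^1$ by such $f$.
\end{proof}

By \eqref{eq:floquet}, the polynomial $t_k^2-4$ has only real zeros. Taking square roots of its linear factors, we obtain a branch of $\sqrt{t_k^2-4}$ that is holomorphic in $U$ and continuous on $U'$. The two functions $\frac12\bigl(t_k\pm\sqrt{t_k^2-4}\bigr)$ have product $1$. Neither has modulus $1$ at a point of $U$, since $t_k\notin[-2,2]$ there. So one of them, the \textit{Floquet multiplier} $\lambda_k$, has modulus greater than $1$ throughout $U$. On $U'$,
\[
t_k=\lambda_k+\lambda_k^{-1},\qquad 1\leq\abs{\lambda_k}\leq\abs{t_k}+1,
\]
and $\abs{\lambda_k}\to\infty$ at each point of $U$. For $k\geq1$ define
\[
d_k=t_{k+1}-\Bigl(\lambda_k\lambda_{k-1}+\frac{1}{\lambda_k\lambda_{k-1}}\Bigr),\qquad
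e_k=t_{k+1}-\Bigl(\frac{\lambda_k}{\lambda_{k-1}}+\frac{\lambda_{k-1}}{\lambda_k}\Bigr).
\]
The two expressions in parentheses have sum $t_kt_{k-1}$ and product $t_k^2+t_{k-1}^2-4$. Thus \eqref{eq:inv} becomes
\begin{equation}\label{eq:factor}
J=d_ke_k.
\end{equation}

\begin{lem}\label{lem:defect}
The functions $d_k$ are uniformly bounded on $U'$ and tend to zero pointwise in $U$. The functions $e_k$ are uniformly bounded on $\Sigma$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:defect}]
If $k<N(z)$, which is always so on $\Sigma$, then Lemma \ref{lem:escape}(a) gives $\abs{d_k},\abs{e_k}\leq K+2(K+1)^2$. If $k\geq N(z)$, put $M=\max\set{\abs{t_k},\abs{t_{k-1}}}$. By Lemma \ref{lem:escape}(b),
\[
\abs{e_k}\geq\abs{t_{k+1}}-\abs{\lambda_k}-\abs{\lambda_{k-1}}\geq3M-2(M+1)\geq\abs{t_k}-2>2.
\]
So $\abs{d_k}\leq\abs{J}/(\abs{t_k}-2)$ by \eqref{eq:factor}. This is at most $\frac12\sup_D\abs{J}$, and it tends to zero at each point of $U$.
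\end{proof}

We now apply Lemma \ref{lem:weak} twice.

\medskip
\noindent\textit{Step 1: the $d_k$ are asymptotically real on $\Sigma$.}
Let $g_k=\log\abs{\lambda_k}\geq0$; it is harmonic in $U$ and continuous on $U'$. The logarithm is $1$-Lipschitz on $[1,\infty)$, so
\[
\abs{g_{k+1}-g_k-g_{k-1}}\leq\abs{\lambda_{k+1}-\lambda_k\lambda_{k-1}}
\leq\abs{d_k}+\frac{1}{\abs{\lambda_{k+1}}}+\frac{1}{\abs{\lambda_k\lambda_{k-1}}}.
\]
By Lemma \ref{lem:defect}, the right side is uniformly bounded on $U'$ and tends to zero in $U$. Hence, by Lemma \ref{lem:weak}, the nonnegative numbers $\alpha_k=\int_\Sigma g_k$ satisfy
\[
\alpha_{k+1}=\alpha_k+\alpha_{k-1}+o(1),\qquad\text{and so}\qquad\alpha_{k+2}\geq2\alpha_k+o(1).
\]
They are bounded, because $g_k\leq\log(K+1)$ on $\Sigma$. Their upper limit is thus finite and at least twice itself, so $\alpha_k\to0$.

On $\Sigma$ the trace $t_{k+1}$ is real. Since $\abs{\im(\zeta+\zeta^{-1})}\leq\abs{\zeta}-\abs{\zeta}^{-1}$ for $\abs{\zeta}\geq1$, we get $\abs{\im d_k}\leq2\sinh(g_k+g_{k-1})$ there. As the $g_k$ are uniformly bounded on $\Sigma$, it follows that
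\begin{equation}\label{eq:im}
\int_\Sigma(\im d_k)^2\leq\mathrm{const}\cdot(\alpha_k+\alpha_{k-1})\longrightarrow0.
\end{equation}

\noindent\textit{Step 2: $J$ vanishes almost everywhere on $\Sigma$.}
By Lemma \ref{lem:defect}, the harmonic functions $\re(d_k^2)$ also satisfy the hypotheses of Lemma \ref{lem:weak}. Together with \eqref{eq:im}, this gives
\[
\int_\Sigma\abs{d_k}^2=\int_\Sigma\re(d_k^2)+2\int_\Sigma(\im d_k)^2\longrightarrow0.
\]
Since $J=d_ke_k$ and the $e_k$ are uniformly bounded on $\Sigma$, we conclude that
\[
\int_\Sigma\abs{J}^2=0.
\]
If $(\abs{\mf{p}},\mf{q})\neq(1,0)$, then $J(0)>0$ by \eqref{eq:J0}, so the polynomial $J$ has only finitely many zeros. Therefore $\Sigma$ has measure zero.

\subsection{Proof of iii}

By \textit{i}, the spectral measures of $H_\omega$ have no atoms, and by \textit{ii} they are supported on a null set. So they are singular continuous. The nonempty compact set $\Sigma$ contains no interval, by \textit{ii}. It has no isolated point, since such a point would be an eigenvalue. Thus $\Sigma$ is a Cantor set, and Theorem \ref{thm:main} is proved. \qed

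\section{Concluding remarks and open problems}

The operator enters Section \ref{sec:ii} only through two facts: for nonreal $z$, the sequence $t_k(z)$ is unbounded, and it avoids $[-2,2]$. The same proof therefore applies to any sequence of real polynomials that satisfies \eqref{eq:rec} and has these two properties. With $B\cap(-R,R)$ in place of $\Sigma$, it shows that either $J\equiv0$ or $B$ has measure zero.

As written, the argument gives no estimate of Hausdorff dimension. Any such estimate must deteriorate near a zero of $J$, since for some nontrivial parameters the spectrum has dimension one \cite[Theorem 2.3]{Yessen}. It would be interesting to know how much of the dimension theory in \cite{Yessen} follows from a quantitative version of Steps 1 and 2.

\end{document}
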